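\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sg}{\mathsf g}
\newcommand{\hE}{\widehat E}
\newcommand{\br}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\avg}{avg}

\title{Heat coefficients of all orders for nonminimal Laplace type operators\\ and application to noncommutative tori}
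\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P=-[g^{\mu\nu}u\,\partial_\mu\partial_\nu+v^\mu\partial_\mu+w]$ be a nonminimal Laplace type operator on a vector bundle over a closed Riemannian manifold, and let $\cR_r$ be the local densities of its heat trace asymptotics. We give a closed, finite and covariant formula for every $\cR_r$ in every dimension. It writes the general $\cR_2$ with three terms and the general $\cR_4$ with twenty-nine. A second formula, which extends that of Polterovich, allows an arbitrary matrix-valued principal symbol with spectrum in the right half-plane.

The first formula and a limit form of the second hold on all noncommutative tori and do not contain the deformation parameter. We deduce that the Gauss--Bonnet identity fails for the Ha--Ponge Laplace--Beltrami operator of a general metric on the noncommutative two torus.
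\end{abstract}

\noindent\emph{Keywords:} heat kernel, nonminimal operator, spectral function, noncommutative torus.\\
\emph{MSC:} 58J35, 35J47, 46L87.

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $d$ and $V$ a complex vector bundle of rank $N$ over $M$. We study operators on $V$ of the local form
\begin{equation}\label{P}
P=-[H^{\mu\nu}\partial_\mu\partial_\nu+v^\mu\partial_\mu+w],\qquad H^{\mu\nu}=H^{\nu\mu},
\end{equation}
with smooth $M_N(\C)$-valued coefficients. The spectrum of $H(x,\xi)=H^{\mu\nu}(x)\xi_\mu\xi_\nu$ is assumed to lie in $\C_+=\{\operatorname{Re}z>0\}$ for $\xi\ne0$. The operator is of \emph{nonminimal Laplace type} if $H^{\mu\nu}=g^{\mu\nu}u$, and \emph{minimal} if moreover $u=1$. For a smooth endomorphism $a$ of $V$,
\begin{equation}\label{asym}
\Tr(ae^{-tP})\underset{t\downarrow0}{\sim}\sum_{r\ge0}a_r(a,P)\,t^{(r-d)/2},\qquad
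a_r(a,P)=\int_M\tr[a\,\cR_r]\,\mathrm{dvol}_g .
\end{equation}

Iochum and Masson \cite{IM17,IM18} computed $\cR_2$ for nonminimal Laplace type operators with $u>0$, in terms of spectral functions of $u$. They later reached $\cR_4$ with a dedicated computer code and displayed it for parallel $u$ \cite{IM19}. On the conformally deformed noncommutative two torus, $\cR_2$ is the modular curvature \cite{CM} and the fourth coefficient was computed in \cite{CF}. The closest result valid at all orders is due to van Nuland, Sukochev and Zanin \cite{NSZ}. It concerns tori with constant $g$ and is a recursion on multiple operator integrals, which expands into $13$, $1046$ and $140845$ terms for $r=2,4,6$. On curved manifolds there are iterative schemes, most recently \cite{BS}, and low order computations for special symbols \cite{AB}. The closed formulas of Polterovich and Weingart \cite{Po1,Po2,We} cover all orders but require a minimal operator.

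The aim of this paper is to give closed formulas with no restriction on the order, the dimension or the curvature, and then to remove the restriction on the principal symbol.

Section~\ref{s2} states the results. Theorems~\ref{main} and \ref{cov} extend the two main theorems of \cite{IM18}, in coordinates and in covariant form, from $r=2$ to all $r$. Apart from the factor $(4\pi)^{-d/2}$, the dimension enters through a single exponent. Theorem~\ref{red} expresses all the $\cR_r$ through heat coefficients of minimal operators, and Theorem~\ref{gen} treats every operator \eqref{P}. Section~\ref{s3} writes out the flat case, $\cR_2$ and $\cR_4$. The proofs are in Section~\ref{s4}. Section~\ref{s5} transfers the results to noncommutative tori and contains the counterexample to Gauss--Bonnet.

Several tools are borrowed. Wick contractions with the Green function of an interval come from the worldline formalism \cite{Sch,BvN}. Divided differences and simplex integrals were used for spectral functions in \cite{Le,IM17,Liu}. The primitive $\Phi$ in Theorem~\ref{gen} is the function $F_{k,d}$ of \cite{NSZ}.

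\section{The method and the results}\label{s2}

\subsection{Notations and preliminary results}

Fix $x\in M$, a trivialization of $V$ near $x$, and coordinates $y$ centered at $x$ with $g_{\mu\nu}(0)=\delta_{\mu\nu}$. With Section~\ref{s5} in mind, we let the coefficients of $P$ take their values in a unital Banach algebra $\cA$, under the same spectral assumption. Put
\[
P_\epsilon=\epsilon^2e^{-iy\cdot\xi/\epsilon}Pe^{iy\cdot\xi/\epsilon}=H+\epsilon K+\epsilon^2P,\qquad
K=-i\xi_\mu(v^\mu+2H^{\mu\nu}\partial_\nu).
\]
Let $\sum_r\epsilon^re_r(t,y,\xi)$ be the formal solution of $(\partial_t+P_\epsilon)e=0$ with initial value $1$:
\begin{equation}\label{er}
(\partial_t+H)e_r+Ke_{r-1}+Pe_{r-2}=0,\qquad e_r|_{t=0}=\delta_{r0},\qquad e_{-1}=e_{-2}=0 .
\end{equation}
Near $y=0$ one has $\|e^{-tH}\|\le Ce^{-ct|\xi|^2}$. By Duhamel's formula, every derivative of $e_r(1,y,\xi)$ is a finite sum of simplex integrals of products of polynomials in $\xi$ and of factors $e^{-s_jH}$ with $\sum s_j=1$. Together with homogeneity, this gives
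\begin{equation}\label{est}
e_r(t,y,\xi)=t^{r/2}e_r(1,y,\sqrt t\,\xi),\qquad \|\partial_y^I\partial_\xi^Je_r(1,y,\xi)\|\le C_{rIJ}\,e^{-c'|\xi|^2}.
\end{equation}
We use the classical fact that \eqref{asym} holds with
\begin{equation}\label{def}
\cR_r(x)=(2\pi)^{-d}\int_{\R^d}e_r(1,0,\xi)\,d\xi ,
\end{equation}
see \cite{Gr,Gi}, and \cite{IM17,IM18} for this presentation. For a general $\cA$, \eqref{def} is the definition of $\cR_r$. By parity in $\xi$, $\cR_r=0$ for odd $r$.

For $\rho\in\cA$ and $F$ holomorphic near $(\operatorname{sp}\rho)^{k+1}$, set
\[
F\{B_1\otimes\dots\otimes B_k\}=\frac1{(2\pi i)^{k+1}}\oint F(z_0,\dots,z_k)\,(z_0-\rho)^{-1}B_1(z_1-\rho)^{-1}\cdots B_k(z_k-\rho)^{-1}\,dz .
\]
When $\rho=u^{-1}$ for a positive matrix $u$ with spectral projections $\Pi_{r_i}$, this is the spectral function notation $\sum F(r_0^{-1},\dots,r_k^{-1})\Pi_{r_0}B_1\Pi_{r_1}\cdots B_k\Pi_{r_k}$ of \cite{IM18}.

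\subsection{The method}

Suppose that $H^{\mu\nu}=g^{\mu\nu}u$, and put
\[
\rho=u^{-1},\qquad D=\rho P,\qquad\text{so that}\qquad (P+\lambda)^{-1}=(D+\lambda\rho)^{-1}\rho .
\]
The operator $D$ is minimal, and $u$ has moved from the principal symbol to a potential, as in the eigenvalue problem of an inhomogeneous membrane. The $\xi$-integral becomes a scalar Gaussian integral, which can be done for all orders at once.

Let $[\,\cdot\,]_j$ be the Taylor term of degree $j$ in $y$, equal to zero for $j<0$. The \emph{vertices} of weight $j\ge1$ are the following polynomials in $y,\eta\in\R^d$:
\begin{equation}\label{vert}
V_j^0=[g^{\mu\nu}]_j\,\eta_\mu\eta_\nu+[\rho v^\mu]_{j-1}\,\eta_\mu+[\rho w]_{j-2},\qquad V_j^1=[\rho]_j .
\end{equation}
Let $\Delta_k=\{0=\sigma_0\le\sigma_1\le\dots\le\sigma_k\le\sigma_{k+1}=1\}$, and
\[
s_j=\sigma_{j+1}-\sigma_j,\qquad \omega=\sum_{j=0}^ks_jz_j,\qquad G_{il}=G_{li}=2\sigma_i(1-\sigma_l)\quad(i\le l).
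\]
For vertices $V_1,\dots,V_k$, define $\cW_\sigma[V_1,\dots,V_k]=e^{Q}\,V_1(y_1,\eta_1)\otimes\dots\otimes V_k(y_k,\eta_k)\big|_{y=\eta=0}$, where
\begin{equation}\label{Q}
Q=\sum_{i,l=1}^k\Big(\tfrac12G_{il}\,\partial_{y_i}\!\cdot\partial_{y_l}+(1_{i<l}-\sigma_l)\,\partial_{\eta_i}\!\cdot\partial_{y_l}-\tfrac14\,\partial_{\eta_i}\!\cdot\partial_{\eta_l}\Big).
\end{equation}
Thus $\cW_\sigma$ is the sum over all pairings of the variables. A pair contracts its two indices and carries the factor $G_{il}$ for $y_iy_l$, the factor $1_{i<l}-\sigma_l$ for $\eta_iy_l$, and the factor $-\frac12$ for $\eta_i\eta_l$.

Finally, for $f$ holomorphic near the convex hull of $\operatorname{sp}\rho(x)$, let $\cS_0(f)=f(\rho(x))$ and
\begin{equation}\label{S}
\cS_r(f)=\sum_{k=1}^r\ \sum_{\substack{j_1+\dots+j_k=r\\ j_i\ge1}}\ \sum_{m\in\{0,1\}^k}\int_{\Delta_k}f^{(|m|)}(\omega)\big\{\cW_\sigma[V_{j_1}^{m_1},\dots,V_{j_k}^{m_k}]\big\}\,d\sigma ,
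\end{equation}
with $|m|=\sum m_i$ and the functional calculus of $\rho(x)$. The map $\cS_r$ is linear, and continuous for locally uniform convergence.

\subsection{The results for nonminimal Laplace type operators}

\begin{theorem}\label{main}
Let $H^{\mu\nu}=g^{\mu\nu}u$. For all $r\ge0$ and $d\ge1$,
\begin{equation}\label{mainf}
\cR_r(x)=(4\pi)^{-d/2}\,\cS_r(z^\kappa)\,\rho(x),\qquad \kappa=\frac{d-r}2-1 .
\end{equation}
\end{theorem}

For the covariant form, write $D=-(\Box+E)$ with $\Box=g^{\mu\nu}\nabla_\mu\nabla_\nu$. This determines a connection $\nabla$ on $V$ and an endomorphism $E$; we put $\Omega_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$ on $V$. If $P=-(g^{\mu\nu}\nabla^0_\mu u\nabla^0_\nu+p^\mu\nabla^0_\mu+q)$ as in \cite{IM18}, and $N_\mu=p_\mu+\nabla^0_\mu u$, then
\begin{equation}\label{E}
\nabla_\mu=\nabla^0_\mu+\tfrac12\rho N_\mu,\qquad E=\rho q-\tfrac12\nabla^0_\mu(\rho N^\mu)-\tfrac14\rho N_\mu\rho N^\mu .
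\end{equation}
For $T\in\{\rho,E,\Omega,\Riem\}$ and $y\in T_xM$, let $T(y)=\sum_j\frac1{j!}\nabla^j_{y,\dots,y}T$. Let $\mathsf K_j$ be the part of degree $j$ in $y$ of the Jacobi operator $X\mapsto\Riem(y)(X,y)y$. With $n_i=j_1+\dots+j_i$, define the formal series
\begin{equation}\label{normal}
\mathsf J(y)=\sum_{l\ge0}\ \sum_{j_1,\dots,j_l\ge2}\frac{(-1)^l\,\mathsf K_{j_l}\cdots\mathsf K_{j_1}}{\prod_{i=1}^l n_i(n_i+1)},\quad
g(y)=\mathsf J^T\mathsf J,\quad
A_\mu(y)X^\mu=\int_0^1\Omega(\tau y)\big(y,\mathsf J(\tau y)X\big)\,\tau\,d\tau .
\end{equation}
These are the known normal coordinate expansions, see for instance \cite{MSV}.

\begin{theorem}\label{cov}
Formula \eqref{mainf} holds with the vertices read from $\rho(y)$ and from
\begin{equation}\label{Dn}
-D=|g|^{-1/2}(\partial_\mu+A_\mu)|g|^{1/2}g^{\mu\nu}(\partial_\nu+A_\nu)+E(y).
\end{equation}
It is then a finite sum of complete contractions of covariant derivatives of $\rho$, $E$, $\Omega$ and $\Riem$. Each has a spectral function $\int_{\Delta_k}\varpi(\sigma)\,\partial_\omega^m\omega^\kappa\,d\sigma$, where $\varpi\in\mathbb Q[\sigma]$ does not depend on $d$, $N$ or $P$.
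\end{theorem}

The next statement involves no choice of coordinates. It shows that the heat coefficients of minimal operators determine those of $P$.

\begin{theorem}\label{red}
Let $c>0$ be so large that $\operatorname{sp}\rho(x)\subset\{|z-c|<c\}$. Then, at $x$,
\[
\cR_r(P)=\sum_{m\ge0}\binom\kappa m c^{\kappa-m}\,(-\partial_\lambda)^m\cR_{r+2m}\big(D+\lambda(\rho-c)\big)\Big|_{\lambda=0}\;\rho ,
\]
and the series converges in norm. If $d$ and $r$ are even and $r<d$, then
\begin{equation}\label{poly}
\cR_r(P)=(-\partial_\lambda)^\kappa\,\cR_{d-2}(D+\lambda\rho)\big|_{\lambda=0}\;\rho .
\end{equation}
\end{theorem}

\begin{corollary}\label{nature}
Let $r\ge2$ be even. The spectral functions of $\cR_r$ are:
\begin{enumerate}
\item polynomials in the $z_i$, if $d$ is even and $r<d$;
\item combinations of $1$ and the $\log z_i$ with coefficients rational in $z$, if $d$ is even and $r\ge d$, and logarithms do occur for every such pair $(d,r)$;
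\item polynomials in the $z_i^{\pm1/2}$ and the $(\sqrt{z_i}+\sqrt{z_l})^{-1}$, if $d$ is odd.
\end{enumerate}
\end{corollary}

Polynomiality in the first case was observed in \cite{IM17,NSZ}; formula \eqref{poly} identifies the polynomial.

\subsection{The results for an arbitrary principal symbol}

Let $\sym_j(P^m)(\xi)$ be the part of degree $j$ of the full symbol of $P^m$ at $y=0$. Let $P^m(|y|^{2j})$ be the value at $y=0$ of $P^m$ applied to the function $|y|^{2j}1$. In normal coordinates $|y|$ is the distance to $x$. We write $(b)_j=b(b+1)\cdots(b+j-1)$.

\begin{theorem}\label{gen}
Let $P$ be any operator \eqref{P}, let $n\ge0$, and let $\Phi$ be an $n$-th primitive of $z^{-d/2}$ on $\C_+$.
\begin{enumerate}
\item Let $\cA=M_N(\C)$. For $|\xi|=1$, let $\chi_\xi$ be the characteristic polynomial of $H(0,\xi)$, and $\sum_mc_m(\xi)z^m$ the Hermite interpolation polynomial of $\Phi$ at the roots of $\chi_\xi^{4n+1}$. Then
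\[
\cR_{2n}(x)=\frac{(-1)^n}{(4\pi)^{d/2}}\avg_{|\xi|=1}\ \sum_{n\le m<N(4n+1)}c_m(\xi)\,\sym_{2m-2n}(P^m)(\xi).
\]
\item Suppose that a single polynomial $\chi$ with roots in $\C_+$ annihilates $H(0,\xi)$ for all $|\xi|=1$, and define the $c_m$ in the same way from $\chi$. Then one has the finite sum
\[
\cR_{2n}(x)=\frac{(-1)^n}{(4\pi)^{d/2}}\sum_{j\ge0}\frac{(-1)^jc_{n+j}}{4^j\,j!\,(d/2)_j}\,P^{n+j}(|y|^{2j}).
\]
\item For any $\cA$, let $c>0$ be so large that $\operatorname{sp}H(0,\xi)\subset\{|z-c|<c\}$ for $|\xi|=1$. Then
\[
\cR_{2n}(x)=\frac{(-1)^n}{(4\pi c)^{d/2}}\lim_{\ell\to\infty}\sum_{j=0}^\ell\binom{\ell+d/2}{\ell-j}\frac{P^{n+j}(|y|^{2j})}{(4c)^j\,j!\,(n+j)!},
\]
and the convergence is geometric.
\end{enumerate}
\end{theorem}

For minimal $P$, the second formula with $\chi=z-1$ is Polterovich's formula \cite{Po1,Po2}. It also covers the operators $\alpha\,dd^*+\beta\,d^*d$ on forms, with $\alpha,\beta>0$, and the operators of \cite{AB}, whose symbols have constant eigenvalues on the unit sphere.

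\section{Some direct applications}\label{s3}

Throughout this section $H^{\mu\nu}=g^{\mu\nu}u$. Repeated indices are summed in an orthonormal frame, and $\rho_{\mu_1\dots\mu_j}$ is the symmetrized covariant derivative of $\rho$. We write
\[
\br{\varpi}{B_1,\dots,B_k}=\int_{\Delta_k}\varpi(\sigma)\,(\partial_\omega^m\omega^\kappa)\{B_1\otimes\dots\otimes B_k\}\,d\sigma ,
\]
where $m$ is the number of arguments $B_i$ that are derivatives of $\rho$.

\subsection{The flat case}

Let $g$ be constant and $P=u\Delta$, with $\Delta=-g^{\mu\nu}\partial_\mu\partial_\nu$. Consider the multigraphs $\Gamma$ on an ordered vertex set $\{1,\dots,k\}$, with $k$ arbitrary, loops allowed and no isolated vertex. Let $n_{il}$ be the number of edges joining $i\le l$. Give each edge an index, and let $\rho_{\Gamma,i}$ be $\rho$ differentiated along all the half-edges at $i$.

\begin{corollary}\label{flat}
For $n\ge1$, $\cR_{2n}(u\Delta)=(4\pi)^{-d/2}\cG_n\,\rho$, where
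\[
\cG_n=\sum_{\Gamma\text{ with $n$ edges}}\Big\langle\,2^{-\sum_in_{ii}}\prod_{i\le l}\frac{G_{il}^{\,n_{il}}}{n_{il}!}\ \Big|\ \rho_{\Gamma,1},\dots,\rho_{\Gamma,k}\Big\rangle .
\]
\end{corollary}

\begin{proof}
All the $V_j^0$ vanish, so only the first term of \eqref{Q} acts. Expand its exponential.
\end{proof}

There are $2$, $14$ and $150$ graphs for $n=1,2,3$. Since $G_{il}>0$ inside $\Delta_k$, the spectral function of each graph has, at positive arguments, the sign of $\kappa(\kappa-1)\cdots(\kappa-k+1)$.

\subsection{The coefficients $\cR_2$ and $\cR_4$}

Let $R$ be the scalar curvature, $\hE=E+\frac16R$ and $Y_\nu=\nabla_\mu\Omega_{\mu\nu}$.

\begin{corollary}\label{low}
On any $(M,g)$, with $\kappa=\frac d2-2$,
\begin{equation}\label{R2}
\cR_2=(4\pi)^{-d/2}\Big[\br1\hE+\tfrac12\br{G_{11}}{\rho_{\mu\mu}}+\br{G_{12}}{\rho_\mu,\rho_\mu}\Big]\rho .
\end{equation}
With $\kappa=\frac d2-3$, one has $\cR_4=(4\pi)^{-d/2}[\cG_2+\mathcal E+\mathcal C]\,\rho$, where
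\begin{align*}
\cG_2={}&\tfrac18\br{G_{11}^2}{\rho_{\mu\mu\nu\nu}}+\tfrac14\br{G_{11}G_{22}}{\rho_{\mu\mu},\rho_{\nu\nu}}+\tfrac12\br{G_{12}^2}{\rho_{\mu\nu},\rho_{\mu\nu}}\\
&+\tfrac12\br{G_{11}G_{12}}{\rho_{\mu\mu\nu},\rho_\nu}+\tfrac12\br{G_{12}G_{22}}{\rho_\nu,\rho_{\mu\mu\nu}}\\
&+\tfrac12\br{G_{11}G_{23}}{\rho_{\mu\mu},\rho_\nu,\rho_\nu}+\tfrac12\br{G_{22}G_{13}}{\rho_\nu,\rho_{\mu\mu},\rho_\nu}+\tfrac12\br{G_{33}G_{12}}{\rho_\nu,\rho_\nu,\rho_{\mu\mu}}\\
&+\br{G_{12}G_{13}}{\rho_{\mu\nu},\rho_\mu,\rho_\nu}+\br{G_{12}G_{23}}{\rho_\mu,\rho_{\mu\nu},\rho_\nu}+\br{G_{13}G_{23}}{\rho_\mu,\rho_\nu,\rho_{\mu\nu}}\\
&+\br{G_{12}G_{34}}{\rho_\mu,\rho_\mu,\rho_\nu,\rho_\nu}+\br{G_{13}G_{24}}{\rho_\mu,\rho_\nu,\rho_\mu,\rho_\nu}+\br{G_{14}G_{23}}{\rho_\mu,\rho_\nu,\rho_\nu,\rho_\mu},\\[1mm]
\mathcal E={}&\br1{\hE,\hE}+\tfrac12\br{G_{11}}{\Box\hE}+\br{G_{12}}{\nabla_\mu\hE,\rho_\mu}+\br{G_{12}}{\rho_\mu,\nabla_\mu\hE}\\
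&+\tfrac12\br{G_{22}}{\hE,\rho_{\mu\mu}}+\tfrac12\br{G_{11}}{\rho_{\mu\mu},\hE}\\
&+\br{G_{23}}{\hE,\rho_\mu,\rho_\mu}+\br{G_{13}}{\rho_\mu,\hE,\rho_\mu}+\br{G_{12}}{\rho_\mu,\rho_\mu,\hE},\\[1mm]
\mathcal C={}&\tfrac1{180}\big(\Box R-|\Ric|^2+|\Riem|^2\big)\rho^\kappa-\tfrac13\Ric_{\mu\nu}\br{(\sigma_2-\sigma_1)G_{12}}{\rho_\mu,\rho_\nu}\\
&+\tfrac14\br{G_{11}}{\Omega_{\mu\nu}\Omega_{\mu\nu}}+\tfrac13\br{G_{12}}{Y_\mu,\rho_\mu}-\tfrac13\br{G_{12}}{\rho_\mu,Y_\mu}+\br{G_{13}}{\rho_\mu,\Omega_{\mu\nu},\rho_\nu}.
\end{align*}
\end{corollary}

For $d=4$, \eqref{R2} reduces to $\cR_2=(4\pi)^{-2}\hE\rho$, which by \eqref{E} is the four-dimensional formula of \cite{IM18}. For $d=2$ and $N=1$ it gives
\begin{equation}\label{scalar}
\cR_2=\tfrac1{4\pi}\big(\hE-\tfrac16\Box\log\rho\big).
\end{equation}
For $u=1$, the bracket in $\cR_4$ is the classical expression
\[
\tfrac12\hE^2+\tfrac16\Box\hE+\tfrac1{12}\Omega_{\mu\nu}\Omega_{\mu\nu}+\tfrac1{180}\big(\Box R-|\Ric|^2+|\Riem|^2\big).
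\]

\section{Details of the computations}\label{s4}

\subsection{The Gaussian integral}

In the next lemma $D$ is minimal, $\rho$ and $h$ are arbitrary smooth $\cA$-valued functions, and $\lambda\in\C$.

\begin{lemma}\label{wick}
Let $\tilde e=\sum_r\epsilon^r\tilde e_r(t,\lambda,y,\xi)$ be the formal solution of $(\partial_t+D_\epsilon+\lambda\rho)\tilde e=0$ with initial value $h$. Then, for $t>0$,
\[
\pi^{-d/2}\int_{\R^d}\tilde e_r(t,\lambda,0,\xi)\,d\xi=t^{(r-d)/2}\,\cS_r(e^{-t\lambda z})\,h(0).
\]
\end{lemma}

\begin{proof}
By homogeneity, $\tilde e_r(t,\lambda,y,\xi)=t^{r/2}\tilde e_r(1,t\lambda,y,\sqrt t\,\xi)$, so we may take $t=1$.

Replace all functions of $y$ by their Taylor series, and substitute $\epsilon y$ for $y$. This does not change values at $y=0$. It turns $\tilde e$ into a series in $\epsilon$ whose coefficients are polynomials in $y$, and its equation into
\[
\partial_t\tilde e=\big[(i\xi+\partial)^2-\lambda\rho(0)+\widehat V\big]\tilde e,\qquad
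\widehat V=\sum_{j\ge1}\epsilon^j(V_j^0-\lambda V_j^1)(y,i\xi+\partial),
\]
with the derivatives written to the right of $y$. The operator $(i\xi+\partial)^2$ preserves the polynomials of degree at most any given integer, so $T(s)=e^{-s\lambda\rho(0)}e^{s(i\xi+\partial)^2}$ is well defined on them. Duhamel's formula gives
\[
\tilde e|_{t=1}=\sum_{k\ge0}\int_{\Delta_k}T(s_0)\widehat V\,T(s_1)\cdots\widehat V\,T(s_k)\,h(\epsilon y)\,d\sigma ,
\]
with finitely many terms at each order in $\epsilon$. In the term built from $V_{j_1}^{m_1},\dots,V_{j_k}^{m_k}$, the powers of $-\lambda$ and the factors $e^{-s_j\lambda\rho(0)}$ produce the spectral function $(-\lambda)^{|m|}e^{-\lambda\omega}=\partial_\omega^{|m|}e^{-\lambda\omega}$.

It remains to evaluate the scalar factors, for which we use generating series. Replace the $l$-th vertex by $e^{p_l\cdot y}e^{q_l\cdot(i\xi+\partial)}$, and $h$ by $e^{p_{k+1}\cdot y}$. Put $\bar p_j=p_{j+1}+\dots+p_{k+1}$. Applying the operators from right to left and setting $y=0$, we obtain
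\[
\exp\Big(\sum_{j=0}^ks_j(i\xi+\bar p_j)^2+\sum_{j=1}^kq_j\cdot(i\xi+\bar p_j)\Big).
\]
Now $\sum s_j=1$, $\sum s_j\bar p_j=\sum\sigma_lp_l$ and $\sum s_j\bar p_j^{\,2}=\sum_{j,l}\min(\sigma_j,\sigma_l)\,p_j\cdot p_l$. Hence $\pi^{-d/2}\int d\xi$ yields the exponential of
\[
\sum_{j,l}\min(\sigma_j,\sigma_l)\,p_j\cdot p_l+\sum_{j<l}q_j\cdot p_l-\Big(\sum_l\sigma_lp_l+\tfrac12\sum_jq_j\Big)^2 .
\]
Since $\sigma_{k+1}=1$, the variable $p_{k+1}$ cancels, so only $h(0)$ contributes. What remains is \eqref{Q} with $p_l,q_l$ in place of $\partial_{y_l},\partial_{\eta_l}$. The scalar factors therefore combine into $\cW_\sigma$.
\end{proof}

\subsection{Nonminimal Laplace type operators}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $h=\rho=u^{-1}$ and $\lambda>0$ in Lemma~\ref{wick}. The spectrum of $\rho$ lies in $\C_+$, so the argument for \eqref{est} gives
\begin{equation}\label{est2}
\|\partial_\lambda^\ell\partial_y^I\tilde e_r\|\le C\,t^{r/2+\ell}e^{-ct(\lambda+|\xi|^2)} .
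\end{equation}
Integrating the equation of $\tilde e$ in $t$ shows that $b=\int_0^\infty\tilde e\,dt$ satisfies $(D_\epsilon+\lambda\rho)b=\rho$. After multiplication by $u$ this reads $(P_\epsilon+\lambda)b=1$. This equation has a unique formal solution, because $H+\lambda$ is invertible. By \eqref{er}, the Laplace transform of $\sum\epsilon^re_r$ also solves it. Thus
\[
\int_0^\infty e^{-\lambda t}e_r(t,0,\xi)\,dt=\int_0^\infty\tilde e_r(t,\lambda,0,\xi)\,dt .
\]
Choose an integer $\ell\ge0$ with $\ell>\kappa$. Apply $(-\partial_\lambda)^\ell$, set $\lambda=1$ and integrate in $\xi$. Both double integrals converge absolutely, by \eqref{est} and \eqref{est2}. As $(r-d)/2=-\kappa-1$, the left side becomes $(2\pi)^d\,\Gamma(\ell-\kappa)\,\cR_r(x)$. By Lemma~\ref{wick}, the right side becomes
\[
\pi^{d/2}\int_0^\infty t^{-\kappa-1}\,\cS_r\big((tz)^\ell e^{-tz}\big)\,dt\;\rho(x)=\pi^{d/2}\,\Gamma(\ell-\kappa)\,\cS_r(z^\kappa)\,\rho(x).
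\]
The last step uses $\int_0^\infty t^{\ell-\kappa-1}z^\ell e^{-tz}dt=\Gamma(\ell-\kappa)z^\kappa$, which converges locally uniformly on $\C_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cov}]
Use normal coordinates, and frames of $V$ and $TM$ that are parallel along the rays. The Taylor series of a tensor $T$ in these frames is $T(y)$.

Let $\mathsf J(y)$ be the differential of $\exp_x$ in the parallel frame, so that $g=\mathsf J^T\mathsf J$. The fields $\tau\mathsf J(\tau y)X$ satisfy the Jacobi equation. For the homogeneous parts of $\mathsf J$ this reads $n(n+1)\mathsf J_n=-\sum_j\mathsf K_j\mathsf J_{n-j}$, with $\mathsf J_0=1$, and the solution is given in \eqref{normal}. The connection form satisfies $y^\mu A_\mu=0$, hence $(1+y\cdot\partial)A_\mu X^\mu=\Omega(y)(y,\mathsf JX)$. Integration along rays gives the last formula of \eqref{normal}. So \eqref{Dn} is the Taylor expansion of $-D$, and Theorem~\ref{main} applies.

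Since $\log|g|^{1/2}=\tr\log\mathsf J$, each vertex is a rational combination, independent of $d$, of tensor monomials. In these monomials every $y^\mu$ and every $\eta_\mu$ is contracted with an index of a derivative of $\rho$, $E$, $\Omega$ or $\Riem$. No pairing can therefore produce a factor $\delta_{\mu\mu}=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}]
For any constant $c$, one has $(D+\lambda(\rho-c))_\epsilon=D_\epsilon+\epsilon^2\lambda(\rho-c)$. Consequently the coefficient of $\lambda^m$ in the function $e_{r+2m}$ of this operator equals the coefficient of $\lambda^m$ in the function $\tilde e_r$ built from $\rho-c$ and $h=1$. Replacing $\rho$ by $\rho-c$ leaves the vertices $V^1_j$ unchanged and shifts $\omega$ by $-c$. Keeping the vertices $V^0_j$ of $D$, Lemma~\ref{wick} gives
\[
(-\partial_\lambda)^m\cR_{r+2m}\big(D+\lambda(\rho-c)\big)\big|_{\lambda=0}=(4\pi)^{-d/2}\cS_r\big((z-c)^m\big).
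\]
The first claim follows by inserting into \eqref{mainf} the binomial series of $z^\kappa$, which converges locally uniformly in the disc $|z-c|<c$. For \eqref{poly}, take $c=0$ and $m=\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nature}]
The first case is clear, since $z^\kappa$ is then a polynomial. In general, expand $\varpi$ in monomials $s^J$ of $s_0,\dots,s_k$. The Hermite--Genocchi formula gives
\[
\int_{\Delta_k}s^J\phi^{(k+|J|)}(\omega)\,d\sigma=\partial_z^J\sum_{i=0}^k\frac{\phi(z_i)}{\prod_{l\ne i}(z_i-z_l)} .
\]
We apply it with $\phi^{(k+|J|)}=\partial_z^mz^\kappa$. For even $d$, $\phi$ is a Laurent polynomial plus a polynomial times $\log z$.

For odd $d$, we can take for $\phi$ a multiple of an odd power of $\sqrt z$. The sum on the right is then an antisymmetric Laurent polynomial in the $\sqrt{z_i}$, divided by $\prod_{i<l}(z_i-z_l)$. The factors $\sqrt{z_i}-\sqrt{z_l}$ cancel, and the class of functions in the third case is stable under $\partial_z$.

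To see that logarithms occur, let $r=2n\ge d$ with $d$ even. Take $g$ and $\rho$ constant and $\Omega=0$. The part of $\cS_r(z^\kappa)$ linear in $E$ has the argument $\Box^{n-1}E$ and the spectral function
\[
\frac1{(n-1)!}\int_0^1\frac{(\sigma(1-\sigma))^{n-1}\,d\sigma}{(\sigma z_0+(1-\sigma)z_1)^{n+1-d/2}} .
\]
By partial fractions, the coefficient of $\log(z_0/z_1)$ is a nonzero multiple of the derivative of order $n-d/2$ of the numerator at $\sigma=z_1/(z_1-z_0)$. It does not vanish identically, because $n-d/2\le2n-2$.
\end{proof}

\subsection{Arbitrary principal symbols}

\begin{proof}[Proof of Theorem~\ref{gen}]
Let $|\xi|=1$. Define the resolvent symbols by
\[
(z-H)\beta_r=\delta_{r0}+K\beta_{r-1}+P\beta_{r-2},\qquad \beta_{-1}=\beta_{-2}=0.
\]
Each $y$-derivative adds at most one factor $(z-H)^{-1}$. By induction, $\beta_r$ is a sum of products of elements independent of $z$ and of at most $2r+1$ such factors. For $r\ge1$ each product has at least two of them. Put
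\[
\Lambda_r(\phi)=\frac1{2\pi i}\oint\phi(z)\beta_r\,dz ,
\]
on a contour in $\C_+$ surrounding the spectra of $H$. Then
\[
\Lambda_r(1)=\delta_{r0},\qquad \Lambda_r(z\phi)=H\Lambda_r(\phi)+K\Lambda_{r-1}(\phi)+P\Lambda_{r-2}(\phi).
\]
It follows that $\Lambda_r(e^{-tz})=e_r(t)$, and that $\Lambda_r(z^m)$ is the coefficient of $\epsilon^r$ in $P_\epsilon^m1$. From now on let $y=0$ and $\Lambda=\Lambda_{2n}$. We have shown that
\begin{equation}\label{mom}
\Lambda(z^m)=\sym_{2m-2n}(P^m)(\xi).
\end{equation}
In particular $\Lambda$ kills the polynomials of degree less than $n$.

Let $\mathcal I$ be the operator of integration from $z=1$ in $\C_+$. By the last remark, $\Lambda(e^{-tz})=(-t)^n\Lambda(\mathcal I^ne^{-tz})$. Polar coordinates in \eqref{def} and the scaling \eqref{est} give
\[
\cR_{2n}(x)=\frac{\pi^{d/2}}{(2\pi)^d\,\Gamma(d/2)}\avg_{|\xi|=1}\int_0^\infty t^{d/2-n-1}\Lambda(e^{-tz})\,dt .
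\]
Since $\int_0^\infty t^{d/2-1}e^{-tz}dt=\Gamma(d/2)z^{-d/2}$ locally uniformly on $\C_+$, we get
\begin{equation}\label{Lam}
\cR_{2n}(x)=(-1)^n(4\pi)^{-d/2}\avg_{|\xi|=1}\Lambda(\Phi).
\end{equation}

If $\chi(H)=0$, then $\chi(z)(z-H)^{-1}$ is a polynomial in $z$, and so is $\chi^{4n+1}\beta_{2n}$. Hence $\Lambda$ kills all holomorphic multiples of $\chi^{4n+1}$, and $\Phi$ can be replaced in \eqref{Lam} by its Hermite interpolant. With \eqref{mom} and the Cayley--Hamilton theorem, this proves the first formula.

For a homogeneous polynomial $q$ of degree $2j$,
\[
\avg_{|\xi|=1}q(\xi)=\frac{q(\partial)|y|^{2j}}{4^j\,j!\,(d/2)_j}.
\]
Indeed, both sides are $O(d)$-invariant linear forms in $q$, and they agree on $|\xi|^{2j}$. Therefore
\begin{equation}\label{avg}
\avg_{|\xi|=1}\Lambda(z^{n+j})=\frac{(-1)^jP^{n+j}(|y|^{2j})}{4^j\,j!\,(d/2)_j},
\end{equation}
which proves the second formula.

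For the third, take the contour inside the disc $|z-c|<c$. The Taylor polynomial of degree $\ell$ of $z^{-d/2}$ at $c$ is
\[
c^{-d/2}\sum_{m=0}^\ell\frac{(d/2)_m}{m!}\Big(1-\frac zc\Big)^m=c^{-d/2}\sum_{j=0}^\ell\binom{\ell+d/2}{\ell-j}\frac{(d/2)_j}{j!}\Big(-\frac zc\Big)^j .
\]
Its $n$-th primitives converge geometrically to $\Phi$ on the contour, modulo polynomials of degree less than $n$. Insert them into \eqref{Lam} and use \eqref{avg}.
\end{proof}

\subsection{The orders two and four}

\begin{proof}[Proof of Corollary~\ref{low}]
We use Theorem~\ref{cov}, with the convention $\Ric_{\alpha\beta}=R_{\mu\alpha\mu\beta}$. Then $V_1^0=0$, and $V_j^0=[E]_{j-2}+M_j+C_j$. Here $M_j$ comes from the scalar Laplace--Beltrami operator and $C_j$ collects the terms containing $A$. From \eqref{normal} and the Bianchi identity,
\begin{align*}
M_2&=\tfrac13R_{\mu\alpha\nu\beta}y^\alpha y^\beta\eta_\mu\eta_\nu-\tfrac23\Ric_{\alpha\mu}y^\alpha\eta_\mu,\\
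M_3&=\tfrac16\nabla_\gamma R_{\mu\alpha\nu\beta}y^\alpha y^\beta y^\gamma\eta_\mu\eta_\nu+\big(\tfrac1{12}\nabla_\mu\Ric_{\alpha\beta}-\tfrac12\nabla_\beta\Ric_{\alpha\mu}\big)y^\alpha y^\beta\eta_\mu,\\
C_2&=\Omega_{\alpha\mu}y^\alpha\eta_\mu,\qquad C_3=\tfrac23\nabla_\beta\Omega_{\alpha\mu}y^\alpha y^\beta\eta_\mu-\tfrac13Y_\alpha y^\alpha,\\
C_4&=\tfrac14\Omega_{\alpha\mu}\Omega_{\beta\mu}y^\alpha y^\beta+(\text{terms linear in }\Omega).
\end{align*}
The vertices coming from $\rho$ and $E$ contain no $\eta$. Among themselves they give \eqref{R2} and $\cG_2+\mathcal E$, with $E$ in place of $\hE$.

For any other vertex, call its time $\tau$. Its internal pairs $yy$, $y\eta$, $\eta\eta$ carry the factors $2\tau(1-\tau)$, $-\tau$, $-\frac12$. Its variables $y$ and $\eta$ pair with a variable $y$ at another time $\sigma_i$ with the factors $\gamma_i(\tau)=2\min(\tau,\sigma_i)-2\tau\sigma_i$ and $\frac12\gamma_i'(\tau)$. The $M_j$ are scalar, so their time is integrated freely over $[0,1]$.

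\emph{Terms with $M_2$.} Pairing all its variables internally gives $\frac13\tau R$, whose integral is $\frac16R$. This proves \eqref{R2}, since $C_2$ alone gives zero. At order four it accounts for the undifferentiated $R$ in $\mathcal E$, apart from the term $R^2$. A single internal pair leaves
\[
\Ric_{\mu\nu}\big[-\tfrac16y^\mu y^\nu-\tfrac23(1-\tau)y^\mu\eta_\nu+\tfrac23\tau(1-\tau)\eta_\mu\eta_\nu\big].
\]
Pairing this with two variables $y$ at times $\sigma_1\le\sigma_2$ gives $\Ric_{\mu\nu}$ times
\[
\tfrac13\int_0^1\big[-\gamma_1\gamma_2-(1-\tau)(\gamma_1\gamma_2)'+\tau(1-\tau)\gamma_1'\gamma_2'\big]d\tau=-\tfrac13(\sigma_2-\sigma_1)G_{12}.
\]
This is the Ricci term of $\mathcal C$. It vanishes for $\sigma_1=\sigma_2$, so there is no term $\Ric_{\mu\nu}\rho_{\mu\nu}$.

\emph{Terms with $M_3$.} The internal pairings that leave one variable give $\frac13\tau\nabla_\mu R\,(y^\mu-(1-\tau)\eta_\mu)$. Pairing with $\rho_\mu y^\mu$ at time $\sigma_1$ gives the factor
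\[
\int_0^1\big[\tfrac13\tau\gamma_1-\tfrac16\tau(1-\tau)\gamma_1'\big]d\tau=\tfrac16\int_0^1\gamma_1\,d\tau .
\]
This equals the contribution of $\frac16\nabla_\mu R$ to the two terms of $\mathcal E$ containing $\nabla_\mu\hE$.

\emph{Terms with the $M_j$ only.} They give $\rho^\kappa$ times the coefficient of the scalar Laplacian, which is $\frac1{360}(12\Box R+5R^2-2|\Ric|^2+2|\Riem|^2)$ by \cite{Gi}. The part $\frac1{36}\Box R+\frac1{72}R^2$ is contained in $\mathcal E$, and the rest is the first term of $\mathcal C$.

\emph{Terms with $\Omega$.} By antisymmetry, the terms of $C_4$ linear in $\Omega$ give zero, and so does $C_2$ combined with $M_2$, $E$ or $\rho_{\mu\nu}$. The two pairings of $C_2$ with $C_2$ give $\mp\frac12G_{12}\,\Omega_{\mu\nu}\otimes\Omega_{\mu\nu}$ and cancel. The first term of $C_4$ gives $\frac14\br{G_{11}}{\Omega_{\mu\nu}\Omega_{\mu\nu}}$.

One internal pair in $C_3$ leaves $Y_\mu[\frac43\tau(1-\tau)\eta_\mu+\frac13(2\tau-1)y^\mu]$. Its pairing with $y^\mu$ at time $\sigma_1$ has the factor $\frac13\gamma_1$ for $\tau<\sigma_1$ and $-\frac13\gamma_1$ for $\tau>\sigma_1$. Finally, $C_2$ paired with $y^\mu$ and $y^\nu$ at times $\sigma_1<\sigma_2$ gives $\frac12(\gamma_1\gamma_2'-\gamma_1'\gamma_2)\Omega_{\mu\nu}$. This factor is $2\sigma_1(1-\sigma_2)$ for $\sigma_1<\tau<\sigma_2$ and zero otherwise. These are the last three terms of $\mathcal C$, and all terms of weight four have been listed.
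\end{proof}

\section{Applications to the noncommutative torus}\label{s5}

Let $\cA=C(\mathbb T^d_\Theta)$ be generated by unitaries with $U_jU_l=e^{2\pi i\Theta_{jl}}U_lU_j$, for any real skew-symmetric $\Theta$. For $\xi\in\Z^d$ put $U^\xi=U_1^{\xi_1}\cdots U_d^{\xi_d}$. Let $\ft$ be the canonical trace, $\alpha_y(U^\xi)=e^{iy\cdot\xi}U^\xi$ the torus action, and $\delta_\mu$ its generators. The algebra acts by left multiplication on the GNS space $\mathcal H$ of $\ft$. Fix a constant metric $g$.

\subsection{Universality in the deformation parameter}

Iochum and Masson \cite{IM18} asked for an abstract reason why the spectral functions do not depend on $\Theta$. For $H^{\mu\nu}=g^{\mu\nu}u$ this independence can be read from the recursion of \cite{NSZ}. The reason, for all symbols, is that $\cR_r$ is the local density of an ordinary differential operator with coefficients in $\cA$. The existence of the expansion is known for selfadjoint operators \cite{SZ}; we include a short proof in the form needed here.

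\begin{theorem}\label{nct}
Let $P=-[H^{\mu\nu}\delta_\mu\delta_\nu+v^\mu\delta_\mu+w]$ have smooth coefficients, with $H^{\mu\nu}=H^{\nu\mu}$ and $(H^{\mu\nu})$ positive and invertible in $M_d(\cA)$. For $a\in\cA$, $\Tr(ae^{-tP})$ has an expansion as in \eqref{asym} with
\[
a_r(a,P)=(2\pi)^d|g|^{1/2}\,\ft(a\cR_r).
\]
Here $\cR_r$ is the density at $y=0$ of the operator on $\R^d$ with coefficients $\alpha_y(H^{\mu\nu})$, $\alpha_y(v^\mu)$, $\alpha_y(w)$. Thus the formulas of Sections~\ref{s2} and \ref{s3}, except Theorem~\ref{gen}(1), apply with $\delta_\mu$ in place of $\partial_\mu$, and none of them contains $\Theta$.
\end{theorem}

\begin{proof}
The form of $P$ is closed and sectorial on the first Sobolev space. So $e^{-tP}$ is bounded on $\mathcal H$ uniformly for $t\le1$, and maps $\mathcal H$ into that space. The Sobolev embedding belongs to a Schatten class, so $e^{-tP}=(e^{-tP/m})^m$ is trace class.

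The solutions of \eqref{er} are $\alpha_y(e_r)$, where $e_r(t,\xi)\in\cA$ solves \eqref{er} with $\delta_\mu$ in place of $\partial_\mu$. Moreover $P(bU^\xi)=((H+K+P)b)U^\xi$ for smooth $b$. Let $\ell\ge d$ and $e^{(\ell)}=\sum_{r\le\ell}e_r$. Then
\[
(\partial_t+P)(e^{(\ell)}U^\xi)=(Ke_\ell+Pe_{\ell-1}+Pe_\ell)U^\xi .
\]
By \eqref{est}, the right side has norm at most $Ct^{(\ell-1)/2}e^{-ct|\xi|^2}$ for $t\le1$. Duhamel's formula gives
\[
\sum_{\xi\in\Z^d}\big\|e^{-tP}U^\xi-e^{(\ell)}(t,\xi)U^\xi\big\|_{\mathcal H}\le C\int_0^ts^{(\ell-1-d)/2}ds=O\big(t^{(\ell+1-d)/2}\big).
\]
The $U^\xi$ form an orthonormal basis. Up to an error of this order, $\Tr(ae^{-tP})$ therefore equals
\[
\sum_{r\le\ell}t^{r/2}\sum_{\xi\in\Z^d}\ft\big(a\,e_r(1,\sqrt t\,\xi)\big).
\]
Since $e_r(1,\cdot)$ is a Schwartz function, Poisson summation replaces the inner sum by the integral, up to $O(t^\infty)$. The factor $|g|^{1/2}$ comes from the linear change of coordinates that makes $g$ Euclidean.
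\end{proof}

The estimates are uniform on compact families of operators. For the conformally deformed Laplacian $u^{1/2}\Delta u^{1/2}=u^{-1/2}(u\Delta)u^{1/2}$, Corollary~\ref{flat} and cyclicity of the trace give
\[
\cR_{2n}=(4\pi)^{-d/2}\rho^{1/2}\,\cG_n\,\rho^{1/2}
\]
for all $n\ge1$, $d$ and $\Theta$. For $d=2$ and $n=2$, the coefficient studied in \cite{CF} is thus a sum of fourteen integrals.

\subsection{The noncommutative two torus}

Let $d=2$ and $\theta=\Theta_{12}$. A Riemannian metric on the torus is a positive invertible $2\times2$ matrix $\sg$ over the smooth algebra such that $\sg$ and $\sg^{-1}=(\sg^{ij})$ have selfadjoint entries. Ha and Ponge \cite{HP} define its density and its Laplace--Beltrami operator by
\[
\nu=\exp\Big(\tfrac12\sum_i(\log\sg)_{ii}\Big),\qquad \Delta_\sg=-\nu^{-1}\sum_{i,j}\delta_i\,\nu^{1/2}\sg^{ij}\nu^{1/2}\,\delta_j .
\]
The Gauss--Bonnet identity is $a_2(1,\Delta_\sg)=0$, that is, $\zeta_{\Delta_\sg}(0)+1=0$. It is known for conformally flat metrics \cite{CT,FK}, and a version for functional metrics is proved in \cite{GK}. A further paper on the subject is announced in \cite{LP}. We know of no earlier counterexample.

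\begin{theorem}\label{gb}
Let $B=U_1+U_1^*$, $X=U_2+U_2^*$ and $\sg=\operatorname{diag}(e^{s(X+B)},e^{s(X-B)})$. As $s\to0$,
\[
a_2(1,\Delta_\sg)=-\tfrac{7\pi}9\sin^4(\pi\theta)\,s^6+O(s^7).
\]
Hence the Gauss--Bonnet identity fails for every $\theta\notin\Z$.
\end{theorem}

\begin{proof}
Here $\nu=e^{sX}$ and $\Delta_\sg=\nu^{-1}L$, where
\[
L=-\delta_1e^{Z_1}\delta_1-\delta_2e^{Z_2}\delta_2,\qquad Z_{1,2}=\log\big(e^{sX/2}e^{-s(X\pm B)}e^{sX/2}\big).
\]

\emph{Step 1: removal of $\nu^{-1}$.} This is the usual conformal variation argument, as in \cite{CM}. Put $L_b=\nu^{-b/2}L\nu^{-b/2}$ for $0\le b\le1$, so that $\Delta_\sg$ is similar to $L_1$. Duhamel's formula gives $\partial_b\Tr e^{-tL_b}=-t\partial_t\Tr[(\log\nu)e^{-tL_b}]$. Hence
\[
\int_t^{2t}\big(\Tr e^{-t'L_1}-\Tr e^{-t'L_0}\big)\frac{dt'}{t'}=\int_0^1\Tr\big[(\log\nu)(e^{-tL_b}-e^{-2tL_b})\big]\,db .
\]
By Theorem~\ref{nct}, the expansion of the right side has no constant term. So $a_2(1,\Delta_\sg)=a_2(1,L)$.

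\emph{Step 2: a universal power series.} For any small selfadjoint pair $Z=(Z_1,Z_2)$, let $F(Z)=a_2(1,L)$. Apply \eqref{Lam} with $g$ Euclidean and the contour $|z-1|=\frac12$. The symbol $\beta_2$ is a fixed polynomial in $(z-H)^{-1}$ and the derivatives of order at most two of the $e^{Z_i}$. Expanding the resolvents and the exponentials shows that $F=\sum_kF_k$ is analytic near $0$ for the $C^2$ norm. Each $F_k$ is the trace of a noncommutative polynomial of degree $k$ in the $\delta^IZ_i$, whose coefficients do not depend on $\theta$.

\emph{Step 3: the commutative case.} Let $\theta=0$ and $S=\frac12(Z_1+Z_2)$. For the metric with inverse $\operatorname{diag}(e^{Z_1-S},e^{Z_2-S})$, whose volume form is $dy$, the operator $L$ has $u=e^S$ and $E=-\frac12\Box S-\frac14|\nabla S|^2$. Formula \eqref{scalar} and $\int R=0$ give
\begin{equation}\label{comm}
F(Z)=-\frac1{16\pi}\int_{[0,2\pi]^2}\sum_ie^{Z_i-S}(\partial_iS)^2\,dy .
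\end{equation}
This has two consequences for arbitrary $\theta$.

First, use the Fourier basis with phases chosen so that the elements of indices $\xi$ and $-\xi$ are inverse to each other. In this basis $\ft(\delta^IZ_i\,\delta^JZ_j)$ is the same Fourier sum for all $\theta$. Therefore
\[
F_2(Z)=-\frac\pi4\sum_i\ft\big((\delta_iS)^2\big).
\]
Second, $F$ and its differential vanish at $Z^0=(-sB,sB)$. Indeed, by cyclicity and integration by parts, $dF_k(Z)[Z']=\sum_i\ft(Z_i'\,q_{k,i}(Z))$ for universal differential polynomials $q_{k,i}$. All derivatives of $B$ lie in the commutative algebra generated by $U_1$. So $F_k(Z^0)$ and $q_{k,i}(Z^0)$ can be computed on the ordinary torus, with $B=2\cos y^1$. There they are zero, because \eqref{comm} vanishes to second order on $S=0$.

\emph{Step 4: the leading term.} The symmetric Baker--Campbell--Hausdorff formula gives
\[
Z_{1,2}=\mp sB+s^3\big(\tfrac1{12}C\mp\tfrac1{24}[X,[X,B]]\big)+O(s^5),\qquad C=[B,[B,X]].
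\]
Thus $Z-Z^0=O(s^3)$ and $S=\frac1{12}s^3C+O(s^5)$. The Hessian of $F$ at $Z^0$ differs from the one at $0$ by $O(s)$. Taylor's formula at $Z^0$ then yields
\[
F(Z)=F_2(Z-Z^0)+O(s^7)=-\frac{\pi s^6}{576}\sum_i\ft\big((\delta_iC)^2\big)+O(s^7).
\]
The element $C$ has four Fourier coefficients of modulus $4\sin^2(\pi\theta)$, at $(\pm2,\pm1)$, and two of modulus $8\sin^2(\pi\theta)$, at $(0,\pm1)$. Hence
\[
\sum_i\ft\big((\delta_iC)^2\big)=(4\cdot5\cdot16+2\cdot64)\sin^4(\pi\theta)=448\sin^4(\pi\theta),
\]
which gives the result.
\end{proof}

\section{Conclusion}

For nonminimal Laplace type operators, every $\cR_r$ is given by the finite formula \eqref{mainf}, on any closed Riemannian manifold and on any noncommutative torus. The rational polynomials in this formula are the same in all dimensions. For an arbitrary principal symbol, Theorem~\ref{gen} gives all coefficients from the powers of $P$. In that generality the finite formula keeps an average over the sphere, already present in $\cR_0$, and for infinite-dimensional $\cA$ we obtain a convergent limit in place of a finite sum.

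We have not considered manifolds with boundary. Theorem~\ref{gb} uses the density of \cite{HP}, and it does not decide whether another choice of density restores the Gauss--Bonnet identity.

\end{document}
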